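\documentclass{amsart}
\allowdisplaybreaks[4]
\newcommand{\R}{\mathbf{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\ra}{\rightarrow}
\newcommand{\del}{\delta}
\newcommand{\sg}{\sigma}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\title[Non-self-similar solutions of the LSW model]{On Global Asymptotic Stability for non-self-similar solutions of the LSW Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{nonlinear pde, coarsening, Lyapunov functional}
\subjclass{35B40, 35Q82, 82C26}

\begin{document}

\begin{abstract}
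We prove that every solution of the Lifschitz-Slyozov-Wagner (LSW) system with subcritical initial data is asymptotically stable, whether or not it becomes self-similar. We determine its exact domain of attraction among all compactly supported data. As a consequence, the large time dynamics of subcritical solutions is conjugate to a translation flow. The special case of a convergent beta function was treated by Conlon and Dabkowski. The proof rests on an explicit Lyapunov functional for the equation linearized about an arbitrary solution whose beta function is at most one.
\end{abstract}

\maketitle

\section{Introduction.}
The Lifschitz-Slyozov-Wagner (LSW) equations \cite{ls,w} describe the coarsening of a dilute system of clusters which exchange mass through a mean field. The density $c(x,t)\ge0$ of clusters of volume $x>0$ satisfies
\begin{gather}
\frac{\pa c}{\pa t}+\frac{\pa}{\pa x}\big(b(x,t)\,c\big)=0,\qquad b(x,t)=\frac{x^{1/3}}{\bar r(t)}-1, \label{A1}\\
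\int_0^\infty x\,c(x,t)\,dx=1. \label{B1}
\end{gather}
Let $w(x,t)$ be the number of clusters with volume larger than $x$, and let $X_t$ be the random variable with $P(X_t>x)=w(x,t)/w(0,t)$. The constraint (\ref{B1}) forces $\bar r(t)$ to be the mean radius $\langle X_t^{1/3}\rangle$. We take the initial data to be a finite measure of compact support, and we write $\Ga(t)=\|X_t\|_\infty$. The system is invariant under the dilations $w\ra\la w(\la x,\la t)$. We compare solutions in the norm $\|\cdot\|_1$ of $L^1(0,\infty)$, which is dilation invariant and equals $1$ on every $w(\cdot,t)$.

The {\it beta function} \cite{c} of a positive random variable $X$ is
\be\label{C1}
\beta_X(x)=1+\frac{d}{dx}E[X-x\ |\ X>x],\qquad 0\le x<\|X\|_\infty .
\ee
We call the initial data {\it subcritical} if it has a continuous positive density near $\Ga(0)$, and
\be\label{D1}
0<\liminf_{x\ra\Ga(0)}\beta_{X_0}(x)\le\limsup_{x\ra\Ga(0)}\beta_{X_0}(x)<1 .
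\ee
In \cite{cd,cn} this term is reserved for data for which the two limits agree. Conlon and Dabkowski \cite{cd} proved that in that case the solution converges to a self-similar one. Agreement of the limits is however exceptional. Any continuous function with values in a compact subinterval of $(0,1)$ occurs as a beta function, and in general no self-similar solution is approached \cite{np1}. Here we ask what happens instead. In particular, does a solution which oscillates for ever still forget everything about its initial data except the largest clusters?

To state the answer we label clusters by their rank. For large $\sg$ put
\be\label{E1}
x_0(\sg)=\inf\{x:\ w(x,0)\le e^{-\sg}\},\qquad d(\sg)=\Ga(0)-x_0(\sg).
\ee
Thus the top $e^{-\sg}$ clusters lie within distance $d(\sg)$ of the end of the support.

\begin{theorem}\label{T1}
Let $\tilde w$ be a solution of (\ref{A1}), (\ref{B1}) with subcritical initial data, and $w$ a solution with arbitrary compactly supported initial data. Let $\tilde d$ and $d$ be the corresponding functions (\ref{E1}). Then
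\be\label{F1}
\lim_{t\ra\infty}\|w(\cdot,t)-\tilde w(\cdot,t)\|_1=0
\ee
if and only if $d(\cdot)>0$ and
\be\label{G1}
\lim_{\sg\ra\infty}\ \frac{d(\sg+s)}{d(\sg)}\cdot\frac{\tilde d(\sg)}{\tilde d(\sg+s)}=1\quad\text{for all } s>0 .
\ee
If $d/\tilde d$ is constant for large $\sg$, then the norm in (\ref{F1}) is $O(t^{-\nu})$ for some $\nu>0$.
\end{theorem}

The stability results known to us all concern self-similar $\tilde w$. In that case (\ref{G1}) says that the data is regularly varying at the end of its support. Niethammer and Pego \cite{np1} showed that this condition is necessary for convergence, and conjectured that it is sufficient. They also showed that convergence fails for a dense set of data. Niethammer and Vel\'azquez \cite{nv} proved local stability of the subcritical self-similar solutions. Conlon and Niethammer \cite{cn} proved global stability in a time averaged sense, and \cite{cd} removed the averaging. The proof in \cite{cd} compares the history of a solution with a constant history, so it depends on the limit being stationary. Non-self-similar behavior is understood for the Carr-Penrose model \cite{cp}, because the flow of its characteristics is affine.

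Our second result identifies the solutions which replace the self-similar ones. Fix $0<g_0<g_1$, and let $\cG$ be the set of measurable functions $g:\R\ra[g_0,g_1]$, identified when equal almost everywhere. We give $\cG$ the weak-$*$ topology, in which it is compact.

\begin{theorem}\label{T2}
To each $g\in\cG$ there corresponds a solution $w^g$ of (\ref{A1}), (\ref{B1}) on $0<t<\infty$, with the following properties.
\begin{itemize}
\item[(a)] The map $g\ra w^g$ is one to one and continuous into $C((0,\infty);L^1)$.
\item[(b)] For $\la>0$ one has $\la w^g(\la x,\la t)=w^{g(\cdot+\log\la)}(x,t)$.
\item[(c)] If $w$ has subcritical initial data and $1/\beta_{X_0}(x_0(\sg))-1=g(\sg)$ for large $\sg$, then $\|w(\cdot,t)-w^g(\cdot,t)\|_1\le Ct^{-\nu}$, where $\nu=\min\{g_0,1\}/2$.
\end{itemize}
\end{theorem}

It follows that the limit points of $\la w(\la x,\la t)$ as $\la\ra\infty$ are exactly the solutions $w^{g'}$, where $g'$ is a limit point of the translates of $g$. Constant $g$ gives the self-similar solutions. Periodic $g$ gives a solution which, after rescaling, is periodic in $\log t$ with the same least period, and which attracts all data with the matching tail. The idea of representing the ultimate dynamics of a coarsening model by translations is due to Menon and Pego \cite{mp}, who carried it out for the solvable coagulation equations.

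It was remarked in \cite{cd} that no Lyapunov function seems to be available for systems of this kind. We find one for the linearized flow. Suppose that each cluster of volume $x$ is displaced infinitesimally by $Z(x,t)$. Then
\be\label{H1}
\frac{\pa Z}{\pa t}+b\frac{\pa Z}{\pa x}=\frac{\pa b}{\pa x}Z+\vartheta(t)x^{1/3},\qquad \langle Z(X_t,t)\rangle=0,
\ee
where the continuous function $\vartheta$ is the variation of $1/\bar r$. We regard $Z$ as a function of the radius $r=x^{1/3}$, and define $\hat r(t)$ by $P(X_t^{1/3}>\hat r(t))=e^{-2}$. Set
\be\label{I1}
\cQ(t)=j(t)\int_0^{\Ga(t)^{1/3}}\Big(\frac{\pa^2Z}{\pa r^2}\Big)^2\min\Big\{\frac{r}{\hat r(t)},1\Big\}^9\,\frac{dr}{r^5},
\qquad j(t)=\exp\int_0^t\frac{ds}{3\Ga(s)} .
\ee

\begin{theorem}\label{T3}
Assume that $\beta_{X_0}$ is continuous and $0<\beta_{X_0}\le1$ on $[0,\Ga(0))$. Let $Z$ solve (\ref{H1}), where $Z(\cdot,0)$ is $C^2$ on $(0,\Ga(0)]$ with $\pa Z/\pa x$ bounded. Then $\cQ(t)$ is non-increasing.
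\end{theorem}

The weight in (\ref{I1}) and the numerical constants in $\S4$ are adapted to the physical exponent $1/3$. We do not treat the other exponents considered in \cite{cd}. Theorem \ref{T3} includes the critical case $\beta_{X_0}\ra1$, but Theorems \ref{T1} and \ref{T2} do not.

In $\S2$ we estimate the flow of the characteristics, and in $\S3$ we derive the linearized equation. Theorem \ref{T3} is proved in $\S4$. In $\S5$ we integrate it along a path of solutions to get a non-linear estimate. Theorems \ref{T1} and \ref{T2} are proved in $\S6$.

\section{Estimates on the Flow of the Characteristics}
We use the well-posedness theory of Niethammer and Pego \cite{np2}. For compactly supported data there is a unique global solution. The function $\theta=1/\bar r$ is bounded on bounded time intervals, and clusters move according to $dx/dt=b(x,t)$ until they vanish. Let $x(\sg,t)$ be the volume at time $t$ of the cluster with initial volume $x_0(\sg)$, and set it equal to $0$ after the cluster has vanished. For data with $w(0,0)=1$, the function $x(\cdot,t)$ depends continuously on $x_0(\cdot)$ in the supremum norm, uniformly on bounded time intervals. Note that for two solutions
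\be\label{A2}
\|w(\cdot,t)-\tilde w(\cdot,t)\|_1=\int|x(\sg,t)-\tilde x(\sg,t)|e^{-\sg}\,d\sg .
\ee

We put $\sg_0(t)=-\log w(0,t)$. Then $\langle X_t\rangle=e^{\sg_0(t)}$, and $X_t$ has the law of $x(\sg_0(t)+n,t)$ with $n$ a standard exponential variable. By (\ref{B1}) we have $x(\sg,t)\le e^\sg$. We write $A\asymp B$ if $A/B$ lies between two positive constants.

Let $x:[0,\infty)\ra[0,\infty)$ be a bounded $C^1$ function with $x(0)=0$ and $x'>0$, and let $X=x(n)$ with $n$ exponential. The conditional mean in (\ref{C1}) at the point $x(n)$ is $m(n)=\int_0^\infty x'(n+k)e^{-k}dk$. Since $x'=m-m'$ we have
\be\label{B2}
\beta_X(x(n))=\frac{m(n)}{x'(n)}=\frac1{1+g(n)},\qquad g=-\frac{m'}{m},\qquad x(n)=\int_0^nm+m(0)-m(n).
\ee
We call $x(\cdot)$ a {\it profile} if $\langle X\rangle=m(0)=1$. Profiles serve as initial data with $w(0,0)=1$. For $0<\beta_0\le\beta_1<1$ let $\cP(\beta_0,\beta_1)$ be the set of profiles with $\beta_0\le\beta_X\le\beta_1$. These inequalities are linear in $x(\cdot)$, so the set is convex. On it we have $g_0\le g\le g_1$, where $g_0=1/\beta_1-1$ and $g_1=1/\beta_0-1$. Hence
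\be\label{C2}
m(n)\le x(\infty)-x(n)\le\frac{m(n)}{1-\beta_1},\qquad e^{-g_1s}\le\frac{m(n+s)}{m(n)}\le e^{-g_0s}.
\ee
In particular $\cP(\beta_0,\beta_1)$ is precompact in the supremum norm.

\begin{lem}\label{L21}
Assume $\beta_X\le1$, and put $\hat x=x(2)$, $\mu=m(2)$. Then
\begin{gather}
P(X\le x)\le x/\langle X\rangle,\qquad 0.89\,\langle X\rangle^{1/3}\le\langle X^{1/3}\rangle\le\langle X\rangle^{1/3},\label{D2}\\
\max\{\langle X\rangle+\mu,\,2\mu\}\le\hat x\le3\langle X\rangle,\qquad E(X-\hat x)_+^k\le e^{-2}k!\,\mu^k,\quad k=1,2,\dots\label{E2}
\end{gather}
\end{lem}
\begin{proof}
The function $m$ is non-increasing. The last formula of (\ref{B2}) therefore gives the bounds on $\hat x$. It also gives $x(n)\ge\langle X\rangle\min\{n,1\}$, which implies the first inequality of (\ref{D2}).

Let $H(x)=E(X-x)_+$, so that $-H/H'=m$. Since $m\le\langle X\rangle$, we get $H(x)\le\langle X\rangle e^{-x/\langle X\rangle}$. Now $\langle X^{1/3}\rangle=\frac29\int_0^\infty x^{-5/3}[\langle X\rangle-H(x)]dx$. So $\langle X^{1/3}\rangle$ is at least its value for an exponential variable with the same mean, which is $0.8929\ldots\langle X\rangle^{1/3}$. The upper bound is Jensen's inequality.

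Finally $H\le-\mu H'$ on $[\hat x,\infty)$. Integration by parts gives $E(X-\hat x)_+^k\le k\mu E(X-\hat x)_+^{k-1}$ for $k\ge2$, and $E(X-\hat x)_+=e^{-2}\mu$.
\end{proof}

Let $\Ga_0=\Ga(0)$, and let $\xi(t)$ be the initial volume which is carried to $0$ at time $t$. Put $\del(t)=\Ga_0-\xi(t)$. We denote by $\Phi_t:(\xi(t),\Ga_0]\ra(0,\Ga(t)]$ the flow map. It is smooth, and $\Phi_t'=\exp\int_0^t b_x\,ds$. Near $x=0$ the velocity is close to $-1$ and $x^{-2/3}$ is integrable. Hence $\Phi_t'$ has a finite limit at $\xi(t)$, and $d\xi/dt=1/\Phi_t'(\xi(t))$.

The next lemma is the usual distortion bound for maps whose Schwarzian derivative has a sign. Schwarzian derivatives were used for the LSW model in \cite{v}, and the monotonicity of the beta function is from \cite{c}.

\begin{lem}\label{L22}
For any compactly supported data one has
\be\label{F2}
0\le-\frac{\Phi_t''(\xi)}{\Phi_t'(\xi)}\le\frac2{\xi-\xi(t)},\qquad\text{whence}\quad 1\le\frac{\Phi_t'(\xi)}{\Phi_t'(\Ga_0)}\le\frac{\del(t)^2}{(\xi-\xi(t))^2}.
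\ee
Where it is defined, the beta function does not increase along characteristics. If $d(\cdot)>0$, then $\del(t)\ra0$ as $t\ra\infty$.
\end{lem}
\begin{proof}
Put $\eta=-\Phi_t''/\Phi_t'$. Differentiating the characteristic equation, we find
\[
\eta=-\int_0^tb_{xx}\Phi_s'\,ds\ge0,\qquad -\eta'-\tfrac12\eta^2=\int_0^tb_{xxx}(\Phi_s')^2\,ds\ge0 .
\]
Thus $(1/\eta)'\ge1/2$ for $t>0$, and (\ref{F2}) follows. By (\ref{B2}), composition with an increasing concave map does not increase the beta function.

Suppose $d>0$ and $\del(t)$ does not tend to $0$. Then two characteristics $x_1<x_2<\Ga$ survive for ever. They are bounded, since a fixed positive number of clusters lies above each. But
\[
\frac{d}{dt}\big(x_2^{2/3}-x_1^{2/3}\big)=\frac23\big(x_1^{-1/3}-x_2^{-1/3}\big)\ge c\big(x_2^{2/3}-x_1^{2/3}\big),
\]
which is a contradiction.
\end{proof}

We now assume that $d>0$, and that there are $K,g_0,g_1>0$ and $\xi_*<\Ga_0$ such that for $\xi_*\le\xi<\xi'<\Ga_0$,
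\be\label{G2}
\frac1K\Big[\frac{w(\xi,0)}{w(\xi',0)}\Big]^{g_0}\le\frac{\Ga_0-\xi}{\Ga_0-\xi'}\le K\Big[\frac{w(\xi,0)}{w(\xi',0)}\Big]^{g_1},\quad
w\Big(\xi+\frac{\Ga_0-\xi}K,0\Big)\ge\frac9{10}w(\xi,0).
\ee
By (\ref{C2}) and (\ref{D2}) this holds for all subcritical data. For data in $\cP(\beta_0,\beta_1)$ it holds with $\xi_*=0$.

\begin{lem}\label{L23}
Assume (\ref{G2}), and define $t_*$ by $\xi(t_*)=\xi_*$. Then for $t\ge t_*$,
\begin{gather}
\Ga(t)\asymp\langle X_t\rangle\asymp\bar r(t)^3\asymp1+t,\qquad \Phi_t'(\cdot)\asymp\Ga(t)/\del(t),\label{H2}\\
\del(t)\le C(1+t)^{-g_0},\qquad j(t)\asymp\Ga(t)^{2/3}/\del(t).\label{I2}
\end{gather}
For data in $\cP(\beta_0,\beta_1)$ we have $t_*=0$, and the constants depend only on $\beta_0,\beta_1$.
\end{lem}
\begin{proof}
By (\ref{G2}), at least $9/10$ of the surviving clusters have initial volume larger than $\xi(t)+\del/K$. Since $\Phi_t$ is concave, these clusters have volume at least $\Ga/K$. Hence $\Ga\asymp\langle X_t\rangle\asymp\bar r^3$. It follows that $0\le d\Ga/dt\le C$.

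Put $q(t)=\Phi_t'(\Ga_0)\del/\Ga$. Concavity gives $q\le1$, and we claim that $q$ is bounded below. We have
\[
\Ga\frac{d}{dt}\log q=1-\frac23\frac{\Ga^{1/3}}{\bar r}-\frac{\Ga}{\del\,\Phi_t'(\xi(t))}.
\]
From (\ref{F2}) we get $\Ga-\Phi_t(\xi)\le q\Ga\del/(\xi-\xi(t))$. Suppose $q$ is small. Then $\Phi_t(\xi(t)+2q\del)\ge\Ga/2$, so by concavity the last term above is at most $4q$. Moreover $9/10$ of the clusters have volume at least $(1-Kq)\Ga$, so $\bar r\ge0.8\,\Ga^{1/3}$. Therefore $q$ increases whenever it is small, and $q\asymp1$.

Differentiation shows that $j(t)=\Phi_t'(\Ga_0)(\Ga_0/\Ga)^{1/3}$. This proves the second part of (\ref{I2}). Combining it with (\ref{G2}) and $w(0,t)\asymp1/\Ga$, we obtain
\[
\int_{t_1}^{t_2}\frac{dt}{\Ga(t)}\le C\Big[1+\log\frac{\Ga(t_2)}{\Ga(t_1)}\Big],\qquad t_*\le t_1\le t_2 .
\]
So $\Ga$ doubles within a time $C\Ga$, and $\Ga\asymp1+t$. The bound on $\del$ now follows from (\ref{G2}).

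It remains to bound $\Phi_t'$ from above. Choose $t'<t$ with $\del(t')=2\del(t)$, or take $t'=t_*$ if no such time exceeds $t_*$. By (\ref{G2}) we have $1+t'\asymp1+t$. For $\xi>\xi(t)$ we have $\Phi_{t'}'(\xi)\le C\Ga(t)/\del(t)$. This follows from (\ref{F2}) in the first case, and is clear in the second. Finally $\int_{t'}^tb_x\,ds\le C$ along any characteristic, because $b\le-1/2$ when $x\le c\,\Ga(t)$.
\end{proof}

\section{Derivation of the Linearized Equation}
Let $x^0,x^1\in\cP(\beta_0,\beta_1)$. For $0\le\la\le1$ let $w^\la$ be the solution with initial profile $x^\la=(1-\la)x^0+\la x^1$, and let $x^\la(\sg,t)$ be its characteristics.

\begin{lem}\label{L31}
For surviving clusters the derivative $\pa_\la x^\la(\sg,t)$ exists. As a function $Z^\la$ of $x=x^\la(\sg,t)$ and $t$, it solves (\ref{H1}). Furthermore
\be\label{A3}
\|w^1(\cdot,t)-w^0(\cdot,t)\|_1\le\int_0^1\frac{\langle|Z^\la(X^\la_t,t)|\rangle}{\langle X^\la_t\rangle}\,d\la .
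\ee
\end{lem}
\begin{proof}
Fix $T$. For a positive $\theta\in C[0,T]$ let $F_\theta(x,t)$ be the initial point of the solution of $dx/ds=\theta x^{1/3}-1$ which passes through $(x,t)$, where $x\ge0$. Put $w(x,t)=w^\la(F_\theta(x,t),0)$. The LSW system is equivalent to the equation
\be\label{B3}
\frac{\theta(t)}3\int_0^\infty x^{-2/3}w(x,t)\,dx=w(0,t),\qquad0\le t\le T .
\ee
A backward characteristic satisfies $x(s)\ge c\min\{t-s,1\}$. By dominated convergence $F_\theta$ is therefore $C^1$ in $\theta$, and its derivative in the direction $\vartheta$ is
\[
-\int_0^t\vartheta(s)\,x(s)^{1/3}\exp\Big[-\int_0^sb_x\,ds'\Big]ds .
\]
The function $w^\la(\xi,0)$ is $C^1$ in $(\xi,\la)$ away from the end of the support. Clusters near the end of the support stay away from $0$ up to time $T$. We write their contribution to the integral in (\ref{B3}) as $\int x^\la(\sg,t)^{1/3}e^{-\sg}d\sg$, which is also $C^1$.

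Hence (\ref{B3}) is a $C^1$ equation in $(\theta,\la)$. Its derivative in $\theta$ is multiplication by a positive function plus a Volterra operator with bounded kernel, and so is invertible. By the implicit function theorem and uniqueness, $\la\ra\theta^\la\in C[0,T]$ is $C^1$. Differentiating the characteristic equation and (\ref{B1}) in $\la$ gives (\ref{H1}). The inequality (\ref{A3}) follows from (\ref{A2}).
\end{proof}

We now write (\ref{H1}) in terms of the radius. A prime denotes $\pa/\pa r$, and $D$ is the time derivative along characteristics. Put $R=X_t^{1/3}$, $y=\Ga^{1/3}$ and $h(r)=1/(3\bar rr^2)$. Then
\[
Dr=h\,(r-\bar r),\qquad DZ=hZ+\vartheta r .
\]
Define
\be\label{C3}
B(r)=\langle Z(R)\rangle-Z(r)-Z'(r)(\bar r-r).
\ee

\begin{lem}\label{L32}
Let $Z$ be as in Theorem \ref{T3}. Then $Z(\cdot,t)$ is $C^2$ on $(0,y]$, and $Z'$ is bounded on bounded time intervals. The function $W=Z''$ satisfies
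\be\label{D3}
DW=-[h+2h'(r-\bar r)]W-h''B .
\ee
In addition $D(Z-rZ')=-3hB$.
\end{lem}
\begin{proof}
The regularity and the boundedness of $Z$ follow from the formula
\[
Z(\Phi_t(\xi),t)=\Phi_t'(\xi)\Big[Z(\xi,0)+\int_0^t\vartheta(s)\frac{\Phi_s(\xi)^{1/3}}{\Phi_s'(\xi)}\,ds\Big].
\]
We have $DZ_x=b_{xx}Z+\vartheta x^{-2/3}/3=O(x^{-5/3})$. Integrating along a characteristic gives $Z_x=O(x^{-2/3})$, so $Z'$ is bounded.

Since $\langle Z\rangle=0$, differentiation in $r$ gives $DZ'=-h'B+\vartheta$. We also have $B'=(r-\bar r)W$, so a second differentiation gives (\ref{D3}). The last identity follows from the equations for $Z$ and $Z'$, because $h-rh'=3h$.
\end{proof}

The unknown function $\vartheta$ has dropped out of (\ref{D3}). The only non-local term left is $B$.

\section{Proof of Theorem \ref{T3}}
By Lemma \ref{L22}, the conclusions of Lemma \ref{L21} hold for $X_t$ at all times. In particular
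\be\label{A4}
\bar r<\hat r\le\frac{3^{1/3}}{0.89}\,\bar r<\frac53\,\bar r .
\ee
Let $\rho=j\,r^{-5}\min\{r/\hat r,1\}^9$ be the weight in (\ref{I1}). We first treat the local terms of (\ref{D3}).

\begin{lem}\label{L41}
One has $D\log(\rho r^6)\le h$ for $0<r\le y$.
\end{lem}
\begin{proof}
Since $Dr/r-h=-1/(3r^3)$, we have
\[
D\log(\rho r^6)-h=\frac1{3y^3}-\frac1{3r^3}+9D\log\min\{r/\hat r,1\}.
\]
For $r>\hat r$ this is non-positive.

The radius $\hat r$ belongs to the label $\sg_0(t)+2$, which increases with $t$. So $\hat r$ moves at least as fast as the characteristic through it. For $r<\hat r$ put $z=r/\hat r$ and $k=\hat r/\bar r$. Using $y\ge\hat r$ we obtain
\begin{align*}
3r^3[D\log(\rho r^6)-h]&\le-(1-z^3)+9[kz-1-z^3(k-1)]\\
&=(1-z)\big[(9k-10)z(1+z)-10\big].
\end{align*}
By (\ref{A4}) we have $9k-10\le5$, so this is non-positive.
\end{proof}

The non-local term will be controlled by the following bound on the number of large clusters.

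\begin{lem}\label{L42}
One has
\[
E\Big[(R-\bar r)\int_{\hat r}^R\frac{(r/\hat r)^9-1}{(r-\bar r)^2}\,dr\ ;\ R>\hat r\Big]\le\frac12 .
\]
\end{lem}
\begin{proof}
By scaling we may take $\hat r=1$. Put $a=1-\bar r$. Lemma \ref{L21} gives $\mu\le1/2$ and $a\ge1-(1-\mu)^{1/3}\ge\mu/3$. With $S=R-1$, the quantity to be averaged is
\[
M=(S+a)\int_0^S\frac{(1+u)^9-1}{(u+a)^2}\,du .
\]
The term $9u$ in the numerator contributes $9[(S+a)\log(1+S/a)-S]\le9S^2/(2a)$. For the other terms we use the inequality $(S+a)u^2/(u+a)^2\le S$, which holds for $0\le u\le S$. This gives
\[
M\le\frac{9S^2}{2a}+36S^2+42S^3+42S^4+\frac{63}2S^5+\frac{84}5S^6+6S^7+\frac97S^8+\frac18S^9 .
\]
Let $V=X_t-1=3S+3S^2+S^3$. Then $9S^2\le V^2$, and
\[
4V^2+\frac{V^3}6=36S^2+\frac{153}2S^3+\frac{147}2S^4+42S^5+\frac{35}2S^6+6S^7+\frac32S^8+\frac16S^9 .
\]
Hence $M\le[4+1/(2a)]V^2+V^3/6$. By (\ref{E2}) the expectation is at most
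\[
e^{-2}\big[8\mu^2+3\mu+\mu^3\big]\le\frac{29}{8e^2}<\frac12 . \qedhere
\]
\end{proof}

\begin{lem}\label{L43}
Let $G(r)=\min\{1,\hat r/r\}^9$. For small $\ve>0$ one has
\[
\int_\ve^yG\,W\,B\,dr\ge-C\ve,
\]
with $C$ uniform on bounded time intervals.
\end{lem}
\begin{proof}
Put $U(r)=Z(\bar r)-Z(r)-Z'(r)(\bar r-r)$ and $J=\langle Z(R)\rangle-Z(\bar r)$, so that $B=U+J$. The function $U$ is bounded and vanishes to second order at $\bar r$. It satisfies
\[
U'=(r-\bar r)W,\qquad\frac{d}{dr}\,\frac{Z(r)-Z(\bar r)}{r-\bar r}=\frac{U(r)}{(r-\bar r)^2}.
\]
Integrate the second identity from $\bar r$ to $R$, multiply by $R-\bar r$, and take expectations. Since $\langle R\rangle=\bar r$, we obtain $J=\int U\,d\pi$, where
\[
d\pi=\frac{T(r)\,dr}{(r-\bar r)^2},\qquad T(r)=E\big[\,|R-\bar r|\ ;\ r\text{ lies between }\bar r\text{ and }R\,\big].
\]
Note that $T\le T_0$, where $T_0=E(R-\bar r)_+=E(\bar r-R)_+$.

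Define a positive measure $\omega$ on $[\ve,y]\setminus\{\bar r\}$ by
\[
\omega([\ve,r])=\frac{T_0}{\bar r-r}\quad(\ve\le r<\bar r),\qquad\omega([r,y])=\frac{T_0G(r)}{r-\bar r}\quad(\bar r<r\le y).
\]
Integration by parts gives
\be\label{B4}
T_0\int_\ve^yGWB\,dr=\frac12\int U^2d\omega+J\int U\,d\omega .
\ee

Let $\pi_\ve$ be the restriction of $\pi$ to $(\ve,y)$, and $f=d\pi_\ve/d\omega$. The density of $\omega$ is at least $T_0G/(r-\bar r)^2$. Hence $f\le1$ for $r\le\hat r$, and $f\le(r/\hat r)^9$ for $r>\hat r$. Lemma \ref{L42} therefore gives
\[
\int(f-1)\,d\pi_\ve\le\frac12 .
\]
For $r>\bar r$ we have $\pi([r,y])=E(R-r)_+/(r-\bar r)$. Thus $(\omega-\pi)([r,y])$ tends to $P(R>\bar r)$ as $r$ decreases to $\bar r$. In the same way, the mass of $\omega-\pi_\ve$ to the left of $\bar r$ is $P(R<\bar r)+O(\ve)$. We conclude that for small $\ve$,
\[
\int(1-f)^2d\omega=\int(1-f)\,d\omega+\int(f-1)\,d\pi_\ve\le\frac32+O(\ve)\le2 .
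\]

Now put $A=\int U\,d\omega$ and $J_\ve=\int U\,d\pi_\ve=J+O(\ve)$. By the Schwarz inequality,
\[
AJ_\ve\ge-\frac14(A-J_\ve)^2\ge-\frac14\int(1-f)^2d\omega\int U^2d\omega\ge-\frac12\int U^2d\omega .
\]
Since $A$ is bounded, the result follows from (\ref{B4}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The endpoint $y$ moves along a characteristic. Using (\ref{D3}) and $h'=-2h/r$, we find
\[
\frac d{dt}\int_\ve^y\rho W^2dr=\int_\ve^y\rho W^2\big[D\log(\rho r^6)-h\big]dr+\big(\rho W^2Dr\big)\Big|_{r=\ve}-2\int_\ve^y\rho h''WB\,dr .
\]
The first term on the right is non-positive by Lemma \ref{L41}. The second is non-positive when $\ve<\bar r$. In the third we have $\rho h''=2jG/(\bar r\hat r^9)$, so by Lemma \ref{L43} that term is at most $C\ve$. We integrate in time and let $\ve\ra0$.
\end{proof}

\section{Global Asymptotic Stability}
We show that a smooth distortion of the initial data is forgotten at an algebraic rate. Throughout this section $\nu=\min\{g_0,1\}/2$, where $g_0=1/\beta_1-1$.

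\begin{proposition}\label{P51}
Let $x^0\in\cP(\beta_0,\beta_1)$. Let $\Psi$ be a concave $C^1$ function on $[0,x^0(\infty)]$, which is $C^2$ away from $0$ and satisfies
\be\label{A5}
\Psi(0)=0,\qquad K^{-1}\le\Psi'\le K,\qquad|\Psi''(x)|\le K/x .
\ee
Assume that $x^1=\Psi\circ x^0$ is a profile. Then the corresponding solutions satisfy
\[
\|w^1(\cdot,t)-w^0(\cdot,t)\|_1\le C(1+t)^{-\nu},\qquad t\ge0,
\]
where $C$ depends only on $\beta_0,\beta_1,K$.
\end{proposition}
\begin{proof}
By (\ref{B2}) we have $x^1\in\cP(\beta_0/K^2,\beta_1)$. All the profiles $x^\la$ of $\S3$ lie in this convex set, so Lemma \ref{L23} holds uniformly in $\la$. We fix $\la$ and omit it from the notation.

The initial displacement is
\[
Z(\cdot,0)=(\Psi-{\rm id})\circ\big((1-\la)\,{\rm id}+\la\Psi\big)^{-1}.
\]
It satisfies $|Z_x|\le C$ and $|Z_{xx}|\le C/x$. Hence $|W|\le Cr$ at $t=0$, and $\cQ(0)\le C$. Theorem \ref{T3} and (\ref{I2}) give
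\be\label{B5}
y^{-7}\int_0^yW^2r^4\,dr\le\frac{\Ga^{2/3}\cQ(t)}{j(t)}\le C\del(t)\le C(1+t)^{-2\nu}.
\ee

To recover $Z$ from $W$ we expand about the largest radius:
\[
Z(r)=z_0(t)+z_1(t)r+Y(r),\qquad Y(r)=\int_r^y(u-r)W(u)\,du .
\]
By (\ref{D2}) we have $E(u-R)_+\le Cu^4/\Ga$. The Schwarz inequality and (\ref{B5}) then yield
\be\label{C5}
\langle|Y(R)|\rangle\le\frac C\Ga\int_0^yu^4|W(u)|\,du\le C\,\Ga\,(1+t)^{-\nu}.
\ee
Now $z_0$ is the value of $Z-rZ'$ at $r=y$, and $B(y)=\langle Y(R)\rangle$. Lemma \ref{L32} gives
\[
\frac{dz_0}{dt}=-\frac{\langle Y(R)\rangle}{\bar r\,y^2}.
\]
Since $|z_0(0)|\le C$, we obtain $|z_0(t)|\le C(1+t)^{1-\nu}$ from (\ref{H2}) and (\ref{C5}).

The constraint $\langle Z\rangle=0$ reads $z_0+z_1\bar r+\langle Y\rangle=0$. Therefore
\[
\langle|Z|\rangle\le2|z_0|+2\langle|Y|\rangle\le C(1+t)^{1-\nu}.
\]
The result follows from (\ref{A3}) and (\ref{H2}).
\end{proof}

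Consider now subcritical initial data. For large $\sg$ we define its {\it normalized tail} by
\be\label{D5}
\bar x_\sg(n)=\frac{x_0(\sg+n)-x_0(\sg)}{m(\sg)},\qquad m(\sg)=E[X_0-x_0(\sg)\ |\ X_0>x_0(\sg)].
\ee
For suitable $\beta_0,\beta_1$ and all large $\sg$ this is a profile in $\cP(\beta_0,\beta_1)$. By (\ref{B2}) it is determined by the function $g=1/\beta_{X_0}(x_0(\cdot))-1$ on $[\sg,\infty)$. Let $\bar w_\sg$ be the solution with initial profile $\bar x_\sg$, and put
\be\label{E5}
w_\sg(x,t)=e^{-\sg}\bar w_\sg(e^{-\sg}x,e^{-\sg}t).
\ee
This is the solution obtained by discarding all but the top $e^{-\sg}$ clusters, and spreading those out affinely.

\begin{proposition}\label{P52}
For subcritical initial data and all large $\sg$,
\be\label{F5}
\|w(\cdot,t)-w_\sg(\cdot,t)\|_1\le C\,(e^\sg/t)^\nu,\qquad t>0 .
\ee
For data in $\cP(\beta_0,\beta_1)$ this holds for all $\sg\ge0$, with $C$ depending only on $\beta_0,\beta_1$.
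\end{proposition}
\begin{proof}
Define $t_\sg$ by $\sg_0(t_\sg)=\sg$. By (\ref{H2}) we have $t_\sg\le Ce^\sg$. After dilation by $e^\sg$, the solution at time $t_\sg$ has the profile $\Psi\circ\bar x_\sg$, where
\[
\Psi(x)=e^{-\sg}\Phi_{t_\sg}\big(x_0(\sg)+m(\sg)x\big).
\]
This function satisfies (\ref{A5}), by (\ref{C2}), (\ref{F2}) and (\ref{H2}). For $t\ge2t_\sg$, Proposition \ref{P51} gives
\[
\|w(\cdot,t)-w_\sg(\cdot,t-t_\sg)\|_1\le C(e^\sg/t)^\nu .
\]
Every solution satisfies $\|\pa w/\pa t\|_1=\int|b|\,c\,dx\le2w(0,t)$, and for $w_\sg$ this is at most $C/t$. So replacing $t-t_\sg$ by $t$ costs at most $Ct_\sg/t$. For $t\le Ce^\sg$ the inequality (\ref{F5}) is trivial, since its left side is at most $2$.
\end{proof}

\section{Asymptotic Behavior of the LSW Model}
\begin{proof}[Proof of Theorem \ref{T2}]
Let $g\in\cG$, and put $\beta_0=1/(1+g_1)$, $\beta_1=1/(1+g_0)$. For $\sg\in\R$ define $\bar x_\sg$ by the last formula of (\ref{B2}), with $m(n)=\exp[-\int_\sg^{\sg+n}g]$. Define $w^g_\sg$ by (\ref{E5}).

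The map $g\ra\bar x_\sg$ is continuous into the supremum norm. So $g\ra w^g_\sg$ is continuous. If $g$ is continuous and $\sg'<\sg$, then Proposition \ref{P52} applied to $\bar w_{\sg'}$ gives
\be\label{A6}
\|w^g_{\sg'}(\cdot,t)-w^g_\sg(\cdot,t)\|_1\le C(e^\sg/t)^\nu .
\ee
Continuous functions are dense in $\cG$, so (\ref{A6}) holds for all $g\in\cG$. Hence $w^g=\lim_{\sg\ra-\infty}w^g_\sg$ exists. The limit is uniform in $g$ and in $t\ge t_0>0$, so it is continuous in $g$.

By Lemma \ref{L23}, the profiles of $w^g_\sg$ at a fixed time $t>0$ lie in a compact set. They therefore converge in the supremum norm, and continuous dependence shows that $w^g$ is a solution. Property (b) follows from the identity
\[
w_\sg^{g(\cdot+a)}(x,t)=e^aw^g_{\sg+a}(e^ax,e^at).
\]
Property (c) follows from (\ref{F5}) and (\ref{A6}) with one fixed large $\sg$.

It remains to show that $w^g$ determines $g$. Let $x(\sg,t)$ and $\Ga(t)$ now refer to $w^g$. Apply (\ref{F2}) and (\ref{G2}) to $w^g_{\sg'}$, and let $\sg'\ra-\infty$. For small $t$ we obtain
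\[
\frac{\Ga(t)-x(\sg+n,t)}{\Ga(t)-x(\sg,t)}=1-\frac{\bar x_\sg(n)}{\bar x_\sg(\infty)}+O\big((te^{-\sg})^{g_0}\big).
\]
Letting $t\ra0$ we recover $\bar x_\sg$ for every $\sg$, and hence $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
A tilde marks quantities belonging to $\tilde w$. If $d/\tilde d$ is eventually constant, then $w$ is subcritical and has the same normalized tails as $\tilde w$. The last assertion of the theorem then follows from (\ref{F5}).

\smallskip
{\it Sufficiency of (\ref{G1}).} The function $d/\tilde d$ is slowly varying in $e^\sg$. We use the uniform convergence theorem and Potter's bounds \cite[Theorems 1.2.1, 1.5.6]{bgt}. These say that the limit in (\ref{G1}) is locally uniform in $s$, and that for each $\ve>0$ and large $\sg$ the ratio in (\ref{G1}) lies between $e^{-\ve s}/2$ and $2e^{\ve s}$. Together with (\ref{C2}) they give
\be\label{B6}
\lim_{\sg\ra\infty}\ \sup_{n\ge0}\Big|\frac{d(\sg+n)}{d(\sg)}-\frac{\tilde d(\sg+n)}{\tilde d(\sg)}\Big|=0 .
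\ee
If $\sg=-\log w(\xi,0)$, then $d(\sg+s)\le\Ga_0-\xi\le d(\sg)$ for all $s>0$. Hence $(\Ga_0-\xi)/d(\sg)\ra1$ as $\xi\ra\Ga_0$. It follows that the data of $w$ inherits (\ref{G2}) from the data of $\tilde w$, with different constants. So Lemma \ref{L23} applies to $w$.

Let $t'$ be large and put $\sg=\sg_0(t')$, so that $e^\sg\asymp t'$. After dilation by $e^\sg$, the state of $w$ at time $t'$ is
\[
n\ra e^{-\sg}\Phi_{t'}\big(\Ga_0-d(\sg+n)\big).
\]
By (\ref{H2}) and (\ref{B6}), this is within $o(1)$, in the supremum norm, of the profile
\[
n\ra a\,e^{-\sg}\Phi_{t'}\Big(\Ga_0-\del(t')\frac{\tilde d(\sg+n)}{\tilde d(\sg)}\Big).
\]
Here $a=1+o(1)$ is chosen to make the mean equal to $1$. This profile is the composition of the normalized tail of $\tilde w$ at $\sg$ with a concave function satisfying (\ref{A5}). In particular it lies in a fixed compact set, near which the dependence on the data is uniformly continuous.

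Fix $T\ge2$ and put $t=Tt'$. Proposition \ref{P51} and continuous dependence give
\[
\|w(\cdot,t)-\tilde w_\sg(\cdot,t-t')\|_1\le CT^{-\nu}+o(1)\qquad\text{as }t\ra\infty .
\]
As in Proposition \ref{P52}, replacing $t-t'$ by $t$ costs at most $C/T$. By (\ref{F5}) we also have $\|\tilde w(\cdot,t)-\tilde w_\sg(\cdot,t)\|_1\le CT^{-\nu}$. The constants do not depend on $T$, so (\ref{F1}) follows.

\smallskip
{\it Necessity of (\ref{G1}).} Assume (\ref{F1}). By Lemma \ref{L23} and (\ref{C2}), the function $k\ra\tilde x(\log t+k,t)/t$ is Lipschitz uniformly in large $t$. For large $k$ it satisfies
\be\label{C6}
c\,e^{-g_1k}\le\frac{\tilde\Ga(t)-\tilde x(\log t+k,t)}{t}\le Ce^{-g_0k}.
\ee
Since $x(\cdot,t)$ is monotone, (\ref{A2}) implies that
\be\label{D6}
x(\log t+k,t)-\tilde x(\log t+k,t)=o(t),\quad\text{locally uniformly in }k .
\ee
In particular $\Ga(t)$ is unbounded. So the data has no atom at $\Ga_0$, and $d>0$.

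Along a characteristic we have
\be\label{E6}
\frac32\frac{d}{dt}x^{2/3}=\theta-x^{-1/3},\qquad
\frac{\pa x(t_2)}{\pa x(t_1)}=\Big(\frac{x(t_2)}{x(t_1)}\Big)^{1/3}\exp\int_{t_1}^{t_2}\frac{dt}{3x}.
\ee
Fix $\La>1$. Apply the first equation to a label $\log t+k$ with $k$ large, and use (\ref{D6}). This shows that $\int_t^{t'}(\theta-\tilde\theta)=o(t^{2/3})$, uniformly for $t\le t'\le\La t$.

Let $P_t$ be the map $x(t)/\tilde\Ga(t)\ra x(\La t)/\tilde\Ga(\La t)$ given by the flow of $w$, and let $\tilde P_t$ be the same map for the flow of $\tilde w$. By (\ref{E6}), $P_t-\tilde P_t\ra0$ in $C^1$ on a fixed neighborhood of $1$. We have $\tilde P_t(1)=1$. By (\ref{G2}) and (\ref{H2}),
\[
\tilde P_t'(1)\asymp\frac{\tilde\del(t)}{\tilde\del(\La t)}\ge c\La^{g_0}.
\]
We choose $\La$ so that $\tilde P_t'(1)\ge4$. Then there is $\ve>0$ such that for large $t$,
\be\label{F6}
P_t(1)=1+o(1),\qquad P_t'\ge3\ \text{ on }[1-\ve,1+\ve].
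\ee

Let $0<\ve'\le\ve$. By (\ref{F6}), a cluster which lies above $(1+\ve')\tilde\Ga$ at a large time $t$ does so at all the times $\La^it$. This is impossible, since $x(\sg,\cdot)\le e^\sg$. Together with (\ref{C6}) and (\ref{D6}) this proves that $\Ga(t)/\tilde\Ga(t)\ra1$.

Now fix a large $k$ and put $\sg=\log t+k$. At time $t$ the relative gap $(\Ga-x(\sg,\cdot))/\tilde\Ga$ is at most $Ce^{-g_0k}$. By (\ref{F6}) it is at most $C3^{-i}e^{-g_0k}$ at time $\La^{-i}t$, as long as this time exceeds a fixed $t_0$. Intermediate times are covered because $\Ga^{2/3}-x^{2/3}$ is increasing. On $[0,t_0]$ the gap tends to $0$ as $\sg\ra\infty$.

The second formula of (\ref{E6}) now shows that $\Phi_t'$ is constant on $[x_0(\sg),\Ga_0]$ up to a factor $1+O(e^{-g_0k})+o(1)$. Hence
\[
\frac{d(\sg+s)}{d(\sg)}=\frac{\Ga(t)-x(\sg+s,t)}{\Ga(t)-x(\sg,t)}\,\big[1+O(e^{-g_0k})+o(1)\big].
\]
The same formula holds for $\tilde w$. By (\ref{C6}), (\ref{D6}) and $\Ga/\tilde\Ga\ra1$, the two quotients on the right have ratio tending to $1$ as $t\ra\infty$. Letting $t\ra\infty$ and then $k\ra\infty$, we obtain (\ref{G1}).
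\end{proof}

\end{document}
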